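\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\enc{\mathbf{\Phi}}
\def\law{\mathcal{L}}
\def\LS{\Delta_{\mathrm{LS}}}
\def\OR{\Delta_{\mathrm{oracle}}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Elementary Proofs of the Moment Criteria\\ for Compressible Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two moment criteria of Gribonval,
Cevher and Davies for Gaussian compressed sensing of vectors with independent
and identically distributed entries. If the entries have a finite fourth
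moment, least squares almost surely beats the oracle sparse decoder at small
undersampling ratios. If they have an infinite second moment, the relative
error of the $\ell^1$ decoder almost surely vanishes at every ratio. All three
decoders are handled through one random variable, the angle between a fixed
vector and the kernel of a Gaussian matrix. The oracle reduces to least
squares by a transposition, and the $\ell^1$ decoder by rounding to integers.
No theorem on order statistics, Wishart matrices or instance optimality is
used.
\end{abstract}

\section{Introduction}
Sparse decoders are often motivated by a probabilistic model of the unknown
vector. It is then natural to ask whether they succeed on vectors actually
drawn from that model. Gribonval, Cevher and Davies~\cite{GCD} answered this
question in terms of moments, for independent and identically distributed
(iid) entries and Gaussian measurements. Their main theorem says that a finite
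fourth moment makes even an oracle sparse decoder worse than least squares
under strong undersampling. This covers the Laplace model commonly attached to
$\ell^1$ minimization. A companion theorem says that an infinite second moment
makes $\ell^1$ minimization asymptotically exact.

In this paper we reprove both theorems from first principles. Three lines of
earlier work are relevant.

\subsubsection*{Approximation of random vectors}
The limit of the relative best $k$-term error is derived in~\cite{GCD} from a
theorem of Bruss and Robertson on sums of order statistics~\cite{BR}. A related
notion of compressibility appears in~\cite{AUM}. Silva and Derpich~\cite{SD}
and Silva~\cite{Silva} showed that convergence of empirical averages over tail
sets is enough, and went well beyond the iid case. Our treatment of this step
is a short form of their idea.

\subsubsection*{Gaussian regression}
The oracle decoder is analyzed in~\cite{GCD}, and later in~\cite{CRM}, through
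inverse Wishart matrices~\cite{Muirhead}. The law of its error is classical: it
is essentially that of Hotelling's statistic~\cite{Hotelling}, and it also
arises in sketched regression~\cite{AAR}. We obtain it by identifying the oracle
problem with a least squares problem. The closest argument we know is
Mourtada's~\cite[Theorem~2]{Mourtada}, which expresses an expected regression
risk through the leverage of one additional sample. Our reduction is a
geometric version of that identity, valid in distribution.

\subsubsection*{Sections of the $\ell^1$ ball}
For the $\ell^1$ decoder, \cite{GCD} invokes instance optimality in
probability, a substantial theorem of DeVore, Petrova and
Wojtaszczyk~\cite{DPW}. We observe that Kashin's theorem~\cite{Kashin} for
proportional dimensions suffices, and we prove it in full. The link between
Kashin's theorem and $\ell^1$ decoding is well known~\cite{KT}. So is the scheme
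of its proof, a covering combined with a bound on the distance to a random
subspace; see~\cite{Vershynin}.

\subsection{Signals, encoders and decoders}
Let $X,X_1,X_2,\ldots$ be iid real random variables, and let
$\x_N:=(X_1,\ldots,X_N)$. The best $k$-term approximation error of a vector is
$\sigma_k(\x)_q:=\|\x_{\bar\Lambda}\|_q$, where $\Lambda$ indexes $k$ entries of
largest magnitude and $\x_{\bar\Lambda}$ is $\x$ with those entries set to zero.
We write $\E[Y;S]$ for the expectation of $Y\mathbf{1}_S$.

\begin{definition}[Regular densities]
A density $p$ of $X$ is {\em regular} if $\bar F(t):=\Prob(|X|\le t)$ increases
strictly from $0$ to $1$ on some interval $[a,b]$, $0\le a<b\le\infty$. For
$0<\kappa<1$ and $0<q<\infty$ we then set
\[
t_\kappa:=\bar F^{-1}(1-\kappa),\qquad
G_q[p](\kappa):=\frac{\E[\,|X|^q;\,|X|\le t_\kappa]}{\E|X|^q},
\]
the ratio being zero if $\E|X|^q=\infty$.
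\end{definition}
Regularity is the standing hypothesis of~\cite{GCD}. Note that
$\Prob(|X|>t_\kappa)=\kappa$.

\begin{definition}[Gaussian encoder]
A matrix or vector is {\em standard Gaussian} if its entries are iid
$\mathcal N(0,1)$. An $m\times N$ matrix $\enc$ is a {\em Gaussian encoder} if
$\sqrt m\,\enc$ is standard Gaussian.
\end{definition}
Such matrices have full rank almost surely, which we use without further
mention. Given $\y=\enc\x$, and with $^+$ denoting the pseudo-inverse, the
decoders are
\[
\LS(\y):=\enc^+\y,\qquad
\OR(\y,\Lambda):=\enc_\Lambda^+\y,\qquad
\Delta_1(\y)\in\arg\min_{\enc\tilde\x=\y}\|\tilde\x\|_1 .
\]
Here $\enc_\Lambda$ consists of the columns indexed by $\Lambda$, and the oracle
estimate is extended by zero outside $\Lambda$.

\subsection{Structure of the paper}
Section~\ref{sec:main} states the theorems. Sections~\ref{sec:oracle}
and~\ref{sec:compare} present the steps that lead to the fourth moment
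criterion, and Section~\ref{sec:l1} the one further step needed for the second
moment criterion. Complete proofs are in the Appendix. They rely only on the
strong law of large numbers, the Borel--Cantelli lemma, the inequalities of
Markov and Cauchy--Schwarz, and basic facts about Gaussian vectors and linear
algebra.

\section{Main results}\label{sec:main}
The argument can be summarized in three observations.
\begin{enumerate}
\item Keeping the largest $\kappa N$ entries and keeping the entries above
$t_\kappa$ differ by $o(N)$ entries of bounded size.
\item The factor by which the oracle amplifies the squared approximation error
is, in law, the reciprocal of a squared relative least squares error. It needs
no analysis of its own.
\item An infinite second moment forces $\|\x_N\|_1=o(\sqrt N\|\x_N\|_2)$, while
the $\ell^1$ decoder errs by $O(\|\x_N\|_1/\sqrt N)$.
\end{enumerate}

\subsection{Relative sparse approximation error}
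\begin{prop}\label{prop:energy}
Let $X$ have a regular density $p$, let $0<q<\infty$, and let
$k_N/N\to\kappa\in(0,1)$. Then almost surely
\[
\lim_{N\to\infty}\frac{\sigma_{k_N}(\x_N)_q^q}{\|\x_N\|_q^q}=G_q[p](\kappa).
\]
\end{prop}

\subsection{Distributions with finite fourth moment}
The main theorem is the following.
\begin{theorem}[{\cite[Theorem 1]{GCD}}]\label{th:four}
Let $X$ have a regular density $p$ and $\E X^4<\infty$. There is a
$\delta_0\in(0,1)$, depending only on $p$, for which the following holds. Let
$\enc_N$ be $m_N\times N$ Gaussian encoders independent of $\x_N$, and let
$\Lambda_N$ index the $k_N$ entries of $\x_N$ of largest magnitude. If
\[
m_N/N\to\delta\in(0,\delta_0)\quad\text{and}\quad k_N/m_N\to\rho\in(0,1),
\]
then almost surely
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\frac{\|\OR(\enc_N\x_N,\Lambda_N)-\x_N\|_2^2}{\|\x_N\|_2^2}
=\frac{G_2[p](\rho\delta)}{1-\rho}
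>1-\delta
=\lim_{N\to\infty}\frac{\|\LS(\enc_N\x_N)-\x_N\|_2^2}{\|\x_N\|_2^2}.
\end{equation}
\end{theorem}

\begin{remark}
The condition $\delta>0$ is implicit in the statement in~\cite{GCD} and is used
in its proof. It cannot simply be dropped: for $m_N=2$ and $k_N=1$, the ratio in
Proposition~\ref{prop:oracle} below has a fixed non-degenerate law.
\end{remark}

\subsection{Distributions with infinite second moment}
\begin{theorem}[{\cite[Theorem 2]{GCD}}]\label{th:two}
Let $\E X^2=\infty$, and let $\enc_N$ be $m_N\times N$ Gaussian encoders with
$m_N/N\to\delta\in(0,1)$. Then almost surely
\[
\lim_{N\to\infty}\frac{\|\Delta_1(\enc_N\x_N)-\x_N\|_2}{\|\x_N\|_2}=0.
\]
\end{theorem}
This is slightly more general than the original: $X$ need not have a density,
and $\enc_N$ need not be independent of $\x_N$. In both theorems, encoders of
different sizes may be coupled in any way. Table~\ref{tab} lists what replaces
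each part of the original proofs.

\begin{table}[ht]\centering
\caption{Summary of the ingredients}\label{tab}
\begin{tabular}{|l||p{6.2cm}|p{5.6cm}|}
\hline
Step & In \cite{GCD} & Here\\
\hline\hline
Approximation error & Bruss--Robertson theorem (quoted) & Two nested index sets\\
\hline
Least squares & Concentration of projections (quoted) & Markov's inequality\\
\hline
Oracle & Wishart theorem (quoted), an independence lemma, three concentration
bounds & Transposition to least squares\\
\hline
Comparison & Cauchy--Schwarz, via the curve $(1-\sqrt\kappa)^2$ &
Cauchy--Schwarz, applied directly\\
\hline
$\ell^1$ decoder & Instance optimality in probability (quoted), saturation
argument & Least squares applied to integer vectors\\
\hline
\end{tabular}
\end{table}

\section{Oracle sparse reconstruction as transposed least squares}\label{sec:oracle}
For integers $1\le r<n$, let $\law(r,n)$ denote the law of
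\[
\frac{V}{U+V},\qquad U\sim\chi^2_r\ \text{ and }\ V\sim\chi^2_{n-r}\ \text{ independent}.
\]
The error of least squares is an orthogonal projection,
$\x-\LS(\enc\x)=P_{\ker\enc}\,\x$. Its size is given by the following standard
fact about random projections (see, e.g., \cite{DG}), whose proof we include.

\begin{prop}[Least squares]\label{prop:ls}
\leavevmode
\begin{enumerate}
\item If $M$ is an $r\times n$ standard Gaussian matrix and $v\in\R^n$ is fixed
and nonzero, then $\|P_{\ker M}v\|_2^2/\|v\|_2^2\sim\law(r,n)$.
\item If $r_N/n_N\to d\in(0,1)$ and $\liminf n_N/N>0$, then any random variables
$L_N\sim\law(r_N,n_N)$ on a common probability space converge almost surely to
$1-d$.
\end{enumerate}
\end{prop}

The oracle solves an overdetermined system with $m$ equations and $k$ unknowns.
Transposing the matrix and appending one column gives an underdetermined system
with $k$ equations and $m+1$ unknowns. The two errors turn out to be
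reciprocal.

\begin{prop}[Oracle]\label{prop:oracle}
Let $\enc$ be an $m\times N$ Gaussian encoder. Fix $\x\in\R^N$ and an index set
$\Lambda$ of size $k$, with $1\le k<m$ and $\x_{\bar\Lambda}\ne0$. Then
\[
\frac{\|\x_{\bar\Lambda}\|_2^2}{\|\OR(\enc\x,\Lambda)-\x\|_2^2}\sim\law(k,m+1).
\]
\end{prop}
Thus the terms $1-\delta$ and $1-\rho$ in~\eqref{eq:main} are two instances of
the same limit.

\section{A comparison of the two limits}\label{sec:compare}
The fourth moment enters only in the next lemma. Applying the Cauchy--Schwarz
inequality to the tail is the idea of~\cite[Lemma~3]{GCD}. In the form used
here it gives the strict inequality at once.

\begin{lemma}\label{le:compare}
Let $X$ have a regular density $p$ and $\E X^4<\infty$. There is a
$\delta_0\in(0,1)$ such that
\[
G_2[p](\rho\delta)>(1-\rho)(1-\delta)\qquad
\text{for all }\rho\in(0,1),\ \delta\in(0,\delta_0).
\]
\end{lemma}
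Theorem~\ref{th:four} follows from this lemma and
Propositions~\ref{prop:energy}--\ref{prop:oracle}.

\section{Guarantees for the $\ell^1$ decoder without instance optimality}\label{sec:l1}
Theorem~\ref{th:two} does not require comparing the decoder with a sparse
approximation. It is enough to know that its error lies in $\ker\enc$ and has
$\ell^1$ norm at most $2\|\x\|_1$, because vectors in the kernel are flat.

\begin{prop}[A form of Kashin's theorem]\label{prop:kashin}
Let $\enc$ be an $m\times N$ Gaussian encoder, $1\le m<N$. With probability at
least $1-2^{-N}$,
\begin{equation}\label{eq:kashin}
\|h\|_2\le\big(1+18^{N/m}\big)\frac{\|h\|_1}{\sqrt N}
\qquad\text{for all }h\in\ker\enc .
\end{equation}
\end{prop}
The constant is far from optimal, but it stays bounded when $m/N\to\delta>0$.

\section{Concluding discussion}
Both moment criteria follow from the law of large numbers for the signal and
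from Proposition~\ref{prop:ls} for the encoder. The intermediate formulas
of~\cite{GCD} come out as well. The two limits in~\eqref{eq:main} are proved
below for all $\delta,\rho\in(0,1)$ with no moment assumption, which
contains~\cite[Theorem~4]{GCD}. For $k<m-1$, Proposition~\ref{prop:oracle} gives
the expected amplification factor $\E(1+U/V)=1+k/(m-k-1)$
of~\cite[Theorem~3]{GCD}.

We have not optimized constants. The $\delta_0$ of Lemma~\ref{le:compare} is
only a sufficient one, and the exact threshold for a given density must still
be computed from $G_2[p]$. Likewise, for ratios $m/N$ tending to zero one would
want the sharper estimates of~\cite{DPW,KT} in place of~\eqref{eq:kashin}.
Neither point affects the two theorems.

\appendix
\subsection{Proof of Proposition~\ref{prop:energy}}
Let $\Lambda_N$ index the $k_N$ entries of largest magnitude, and let
$S_N:=\{i\le N:|X_i|>t_\kappa\}$. Fix $u>t_\kappa$ with $\Prob(|X|>u)<\kappa$. By
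the strong law, almost surely $|S_N|/N\to\kappa$, and for large $N$ fewer than
$k_N$ entries exceed $u$ in magnitude. Those entries then belong to both
$\Lambda_N$ and $S_N$. Since one of these sets contains the other, they differ
in $\big||S_N|-k_N\big|=o(N)$ indices, each with $|X_i|\le u$. Hence, almost
surely,
\[
\frac{\sigma_{k_N}(\x_N)_q^q}{N}
=\frac1N\sum_{i\le N}|X_i|^q\,\mathbf 1_{|X_i|\le t_\kappa}+o(1)
\longrightarrow\E[\,|X|^q;\,|X|\le t_\kappa].
\]
Divide by $\|\x_N\|_q^q/N$, which tends almost surely to
$\E|X|^q\in(0,\infty]$. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:ls}}
1) For orthogonal $Q$, the matrices $MQ$ and $M$ have the same law, so the law
of the ratio does not depend on $v$. We may therefore take $v$ standard Gaussian
and independent of $M$. Given $M$, the squared norms of its components in
$(\ker M)^\perp$ and $\ker M$ are independent $\chi^2_r$ and $\chi^2_{n-r}$
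variables.

2) The fourth central moment of $\chi^2_j$ is $12j(j+4)\le60j^2$. For
$0<\eta<1$, Markov's inequality gives
\[
\Prob\big(|\chi^2_j/j-1|>\eta\big)\le 60\,\eta^{-4}j^{-2}.
\]
This is summable in $N$ along $j=r_N$ and $j=n_N-r_N$, since both grow at least
linearly. Outside these two events, $V/(U+V)$ is within a factor
$(1+\eta)/(1-\eta)$ of $1-r_N/n_N$. Therefore
$\sum_N\Prob(|L_N-(1-d)|>\epsilon)<\infty$ for every $\epsilon>0$, and the
Borel--Cantelli lemma applies. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:oracle}}
The matrix $A:=\sqrt m\,\enc_\Lambda$ and the vector
$g:=\sqrt m\,\enc\x_{\bar\Lambda}/\|\x_{\bar\Lambda}\|_2$ are standard Gaussian.
They are independent, as they use disjoint columns of $\enc$. The oracle error
equals $\|\x_{\bar\Lambda}\|_2A^+g$ on $\Lambda$ and $-\x_{\bar\Lambda}$
elsewhere, so the ratio in the statement is
\[
\frac1{1+\|A^+g\|_2^2}.
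\]
Let $g'\in\R^k$ be standard Gaussian and independent of $A$, and put
$w:=(A^+)^Tg'$. A matrix and its transpose have the same nonzero singular
values. Hence, given $A$, the norms $\|A^+g\|_2$ and $\|w\|_2$ have the same law.

Now $B:=[A^T,\,-g']$ is a $k\times(m+1)$ standard Gaussian matrix. Since
$A^Tw=g'$ and $w\perp\ker A^T$, its kernel is the orthogonal sum
\[
\ker B=\big(\ker A^T\times\{0\}\big)\oplus\R\,(w,1).
\]
The last coordinate vector $e=(0,1)$ is orthogonal to the first summand, so
\[
\|P_{\ker B}\,e\|_2^2=\frac{\langle e,(w,1)\rangle^2}{\|(w,1)\|_2^2}
=\frac1{1+\|w\|_2^2}.
\]
The left side has law $\law(k,m+1)$ by Proposition~\ref{prop:ls}.
\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{le:compare} and Theorem~\ref{th:four}}
\begin{IEEEproof}[Proof of Lemma~\ref{le:compare}]
Since $X^4$ is integrable and $\Prob(|X|>t_\kappa)=\kappa$, there is a
$\delta_0\in(0,1)$ such that $\E[X^4;|X|>t_\kappa]\le(\E X^2)^2$ for all
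$\kappa<\delta_0$. For $\kappa=\rho\delta$, the Cauchy--Schwarz inequality gives
\[
1-G_2[p](\kappa)=\frac{\E[X^2;|X|>t_\kappa]}{\E X^2}
\le\sqrt\kappa\le\max(\rho,\delta).
\]
Thus $G_2[p](\rho\delta)\ge\min(1-\rho,1-\delta)>(1-\rho)(1-\delta)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:four}]
For large $N$ we have $1\le k_N<m_N<N$, and almost surely no $X_i$ vanishes.
Conditionally on $\x_N$, and therefore also unconditionally,
Propositions~\ref{prop:ls} and~\ref{prop:oracle} give
\[
\frac{\|\LS(\enc_N\x_N)-\x_N\|_2^2}{\|\x_N\|_2^2}\sim\law(m_N,N),\qquad
\frac{\sigma_{k_N}(\x_N)_2^2}{\|\OR(\enc_N\x_N,\Lambda_N)-\x_N\|_2^2}
\sim\law(k_N,m_N+1).
\]
By the second part of Proposition~\ref{prop:ls}, these ratios tend almost surely
to $1-\delta$ and $1-\rho$. By Proposition~\ref{prop:energy},
$\sigma_{k_N}(\x_N)_2^2/\|\x_N\|_2^2\to G_2[p](\rho\delta)$ almost surely. This
proves both equalities in~\eqref{eq:main}. The inequality is
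Lemma~\ref{le:compare}.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:kashin}}
Put $K:=\ker\enc$, $\epsilon:=18^{-N/m}$ and
$\mathcal Z:=\{z\in\Z^N:\|z\|_1\le N\}$. As $\sum_{j\in\Z}2^{-|j|}=3$,
\[
|\mathcal Z|\le\sum_{z\in\Z^N}2^{N-\|z\|_1}=6^N.
\]
For fixed $z\ne0$, Proposition~\ref{prop:ls} shows that
$\dist(z,K)^2/\|z\|_2^2$ has the law of $U/(U+V)$, with $U\sim\chi^2_m$ and
$V\sim\chi^2_{N-m}$ independent. We apply Markov's inequality, together with
$\E e^{\lambda\chi^2_j}=(1-2\lambda)^{-j/2}$ for $\lambda<1/2$:
\[
\Prob\big(\dist(z,K)<\epsilon\|z\|_2\big)
\le\E\exp\Big(\frac{U+V-\epsilon^{-2}U}{4}\Big)
=2^{N/2}(1+\epsilon^{-2})^{-m/2}\le2^{N/2}\epsilon^m .
\]
So, except with probability $(6\sqrt2/18)^N\le2^{-N}$ at most, every
$z\in\mathcal Z$ satisfies $\|z\|_2\le\dist(z,K)/\epsilon$.

On this event, take a nonzero $h\in K$, scaled so that $\|h\|_1=N$. Rounding its
entries toward zero gives $z\in\mathcal Z$ with
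$\dist(z,K)\le\|h-z\|_2\le\sqrt N$. Hence
$\|h\|_2\le\sqrt N+\|z\|_2\le(1+1/\epsilon)\sqrt N$, which
is~\eqref{eq:kashin}. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:two}}
The error $h_N:=\Delta_1(\enc_N\x_N)-\x_N$ lies in $\ker\enc_N$, and
$\|h_N\|_1\le2\|\x_N\|_1$ by minimality. By Proposition~\ref{prop:kashin} and
the Borel--Cantelli lemma, there is a constant $C=C(\delta)$ such that almost
surely $\|h_N\|_2\le C\|\x_N\|_1/\sqrt N$ for all large $N$. For $t>0$, split the
entries at magnitude $t$ and apply the Cauchy--Schwarz inequality to the large
ones:
\[
\frac{\|\x_N\|_1}{\sqrt N\,\|\x_N\|_2}
\le\frac{t\sqrt N}{\|\x_N\|_2}+\sqrt{\frac{\#\{i\le N:|X_i|>t\}}{N}} .
\]
Since $\E X^2=\infty$, the strong law gives $\|\x_N\|_2^2/N\to\infty$, and the
right side tends almost surely to $\sqrt{\Prob(|X|>t)}$. Letting $t\to\infty$
through the integers yields $\|h_N\|_2/\|\x_N\|_2\to0$ almost surely.
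\hfill$\blacksquare$

\end{document}
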